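\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand\Z{\mathbb{Z}}
\newcommand\poly{\mathrm{poly}}
\newcommand\cF{{\cal F}}
\newcommand\cN{{\cal N}}
\newcommand\cY{{\cal Y}}

\begin{document}
\title{\Large\bf Complexity of the Linked-Cluster Expansion\\ of the Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cost of the high-temperature expansion of the connected $q$-point
functions is studied for the generalized Ising model in $D$ dimensions, with an
arbitrary potential.  An algorithm is presented which computes the $n$th order
of any component in time $\exp(O(n^{D/(D+1)}\log(n+q)))$.  The exponent
$D/(D+1)$ is shown to be optimal on the hypercubic and bcc lattices, unless
3-SAT with $N$ clauses can be solved in time $\exp(O(N^{1-\epsilon}))$ for some
$\epsilon>0$.  For $D\ge3$, the two-point function and all the zero-momentum
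functions are computed in time $\exp(O(n^{1-1/D}))$.  In three dimensions the
two exponents are $3/4$ and $2/3$.
\end{abstract}

\section{Introduction}
\label{Introduction}

What can be learned about a critical point from a high-temperature series
depends on the length of the series, and the attainable length depends on how
fast the cost grows with the order.

For spin models with a general single-site potential, the standard method is
the linked-cluster expansion (LCE) \cite{Wortis,Nickel-Rehr}.  It gives each
coefficient as a polynomial in the cumulants of the potential, so that one
computation serves a whole family of models.

Campostrini \cite{Campostrini} obtained in this way the two-point function to
25th order on the bcc lattice, and gave a graphical algorithm for the connected
$q$-point functions $G_q$ with any $q$.  The 25th order was later reached on the
sc lattice \cite{CPRV,Butera-Comi}, and the 24th for all the higher
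susceptibilities \cite{Butera-Pernici}.  These computations visit graphs one at
a time; at the highest orders of Ref.\ \cite{Campostrini} the number of graphs
grows about tenfold every two orders.  For spin 1/2, the finite-lattice method
has produced 50 orders of the free energy and 32 of the susceptibility
\cite{Arisue}.

Subexponential bounds are more recent.  Zbarsky \cite{Zbarsky} counted
self-avoiding walks of length $n$ in time $\exp(O(n^{1-1/D}\log n))$.  The
closest work to ours is by Tu \cite{Tu}, who computes the zero-field free energy
of the spin-1/2 model on $\Z^D$ to order $n$ in time $\exp(O(n^{1-1/D}))$ and
sublinear memory.  We know of no such bound for the problem of Ref.\
\cite{Campostrini}, namely $G_q$ for a generic potential, and of no lower bound
for it.

We determine the exponent for this problem, and it is not $1-1/D$.  Every
component of $G_q$ can be computed in time
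$\exp(O(n^{D/(D+1)}\log(n+q)))$.  Conversely, an algorithm with any exponent
smaller than $D/(D+1)$ would violate the following hypothesis:
\begin{quote}
(H) There is no $\epsilon>0$ such that the satisfiability of a 3-CNF formula
with $N$ clauses can be decided in time $\exp(O(N^{1-\epsilon}))$.
\end{quote}
The lower bound holds although the model is translation invariant.  For
$D\ge3$ we also extend Tu's time bound to $G_q$ at fixed $q$ and to the
susceptibilities $\chi_q$ for all $q$, with a generic potential.  Under (H), a
single component of $G_q$ can therefore be much harder than the sum of all of
them.

The exponent has a simple origin.  Connected functions come from the logarithm
of the partition function, and hence from its powers.  The $\ell$th power of the
partition function of a cube of side $\ell$ behaves like a system in $D+1$
dimensions.  It enters at order $\ell^{D+1}$, and its cross section has
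$\ell^D$ sites.

Hypothesis (H) is a weak form of the exponential time hypothesis \cite{IPZ},
which we do not assume.  Indeed, a preprint by Bhattacharjee, as reported in
Sect.\ 1.3 of Ref.\ \cite{Tu}, solves sparse counting problems of size $N$ in
time $\exp(O(N(\log\log N)^2/\sqrt{\log N}))$.  Such a saving contradicts the
exponential time hypothesis, but is compatible with (H).

Several of our tools are borrowed.  Cutting a lattice along a sparsely occupied
family of planes goes back to Baker \cite{Baker} and Zbarsky \cite{Zbarsky}.
Selecting one cut by means of additive counters is due to Nederlof
\cite{Nederlof} and is used by Tu, who also removes a logarithm by summing over
scales as we do in Sect.\ \ref{Few}.  The routing of Sect.\ \ref{Routing} is
classical \cite{Annexstein}, and so are reductions by interpolation and by
residues \cite{Valiant}.  On general graphs, connectivity is known to make
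counting harder by simulating many colours \cite{GMNS,Mannens}; there the effect
is a logarithmic factor in the exponent.

The paper is organized as follows:

Sect.\ \ref{Walls} defines the decompositions of the lattice.

Sect.\ \ref{Model} specifies the model and the computational problem.

Sect.\ \ref{Block} derives the LCE with blocks in place of sites.

Sects.\ \ref{Many} and \ref{Few} give the two algorithms.

Sect.\ \ref{Arithmetic} accounts for the cost of the arithmetic.

Sect.\ \ref{Lower} proves the lower bound.

Sect.\ \ref{Results} collects the theorems.

Our results are asymptotic.  The algorithms have not been implemented, and no
new series coefficients are reported.

\section{Walls}
\label{Walls}

We write the sites of a $D$-dimensional Bravais lattice $\Lambda$, $D\ge2$, in a
primitive basis, so that $\Lambda=\Z^D$.  A {\em bond\/} is a pair
$b=\{x,y\}$ of nearest neighbours, its {\em ends}.  Let $\rho$ be the maximum of
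$\sum_i|x_i-y_i|$ over the bonds.  Constants implied by $O(\cdot)$ depend only
on the lattice.

Fix an integer $L$.  The {\em walls of shift\/} $a\in\Z/L\Z$ are the planes
$x_i\equiv a-\frac12 \pmod L$, $i=1,\dots,D$.  They divide $\Lambda$ into cubes
of side $L$.  Let $E_a$ be the set of bonds joining two different cubes.  A bond
crosses at most $\rho$ coordinate planes at half-integer positions, so it
belongs to at most $\rho$ of the sets $E_a$.

A {\em bond configuration\/} $m$ assigns a multiplicity $m_b\ge0$ to each bond.
We write $|m|=\sum_b m_b$ and $m(x)=\sum_{b\ni x}m_b$.  The {\em profile\/} of
$m$ is the vector $\nu$ with components $\nu_a=\sum_{b\in E_a}m_b$.  It
satisfies
\begin{equation}
\sum_a\nu_a\le\rho\,|m|.
\label{profile}
\end{equation}
To record profiles, we give the bond $b$ the coupling
\begin{equation}
K_b=K\prod_{a:\,b\in E_a}z_a ,
\label{Kb}
\end{equation}
so that $\prod_bK_b^{m_b}=K^{|m|}z^\nu$.  At most $(n+1)^{L+1}$ such monomials
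have $|m|\le n$.

Both algorithms use these variables in the same way.  For each shift we compute
a truncated series, whose coefficients are exact on the profiles which are {\em
good\/} for that shift.  Every profile will be good for at least one shift.  We
read each coefficient from the first such shift, and then set all $z_a=1$.

\section{The model}
\label{Model}

We follow the notation of Ref.\ \cite{Campostrini}.  Each site carries a real
field $\phi_x$, distributed according to an even probability measure $f$, the
{\em potential}.  Its cumulants $\mu_0(k)$, which vanish for odd $k$, are
generated by
\begin{equation}
w(h)=\log\int d\phi\,f(\phi)\,e^{h\phi}=\sum_{k\ge2}\mu_0(k)\frac{h^k}{k!}.
\end{equation}
The interaction is $\exp(\sum_bK_b\phi_x\phi_y)$.  Up to a constant, the
generating functional on a finite set of sites $\Omega$ is the formal power
series
\begin{equation}
W_\Omega=\log\Biggl[\exp\Biggl(\sum_{b=\{x,y\}\subset\Omega}
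K_b\,\partial_x\partial_y\Biggr)\prod_{x\in\Omega}e^{w(h_x)}\Biggr],
\qquad \partial_x=\frac{\partial}{\partial h_x}.
\label{W}
\end{equation}
Expanding the exponential gives
\begin{equation}
Z_\Omega\equiv\exp\Bigl(W_\Omega-\sum_xw(h_x)\Bigr)
=\sum_m\prod_b\frac{K_b^{m_b}}{m_b!}\prod_{x\in\Omega}F_{m(x)}(h_x),
\qquad F_j=e^{-w}\,\frac{d^je^{w}}{dh^j}.
\label{Z}
\end{equation}

Let the site $x$ occur $u_x$ times among the points $x_1,\dots,x_q$.  For
$K_b=K$ and $\Omega\to\Lambda$, the connected function is
\begin{equation}
G_q(x_1,\dots,x_q)=\prod_x\partial_x^{u_x}\,W_\Omega\Big|_{h=0}
=\sum_n g_n(u)\,K^n .
\end{equation}
Its moments are
\begin{equation}
\chi_q=\sum_{x_2,\dots,x_q}G_q,\qquad
M_2^{(q)}=\sum_{x_2,\dots,x_q}(x_1-x_2)^2\,G_q .
\end{equation}

The input of our problem consists of the order $n\ge2$, the list of the $q$
points, and rational numbers $\mu_0(k)$, $k\le n+q$.  The output is the exact
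value of $g_n(u)$.  We write $\poly$ for a polynomial in $n$, $q$, and the
number of digits of the input.  In the {\em symbolic\/} version, the $\mu_0(k)$
are indeterminates and the output is a polynomial.  We do not impose
$\mu_0(2)=1$; this only amounts to a rescaling of $\phi$.

\section{Block expansion}
\label{Block}

Divide $\Omega$ into disjoint {\em blocks\/} $C$, and let $E$ be the set of
bonds of $\Omega$ joining different blocks.  Take a sequence $b_1,\dots,b_s$ of
bonds of $E$, with repetitions allowed.  A {\em linking\/} $\pi$ is a partition
of their $2s$ ends into classes $v$, called {\em vertices}, with two properties:
each vertex lies in a single block $C(v)$, and the graph formed by these
vertices and the $s$ bonds is connected.  Let $\partial_v$ be the product of the
$\partial_x$ over the ends in $v$.  Then
\begin{equation}
W_\Omega=\sum_CW_C+\sum_{s\ge1}\frac1{s!}\sum_{b_1,\dots,b_s\in E}
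K_{b_1}\cdots K_{b_s}\sum_\pi\prod_{v\in\pi}\partial_vW_{C(v)} .
\label{LCE}
\end{equation}

To prove this, write
$e^{W_\Omega}=\exp(\sum_EK_b\partial_x\partial_y)\,e^{V}$ with $V=\sum_CW_C$.
Applying $2s$ derivatives to $e^V$ gives $e^V$ times the sum, over all the
partitions of the derivatives, of $\prod_v\partial_vV$.  A class which meets two
blocks gives zero.  The remaining terms factorize over the connected components
of the graph.  By the exponential formula for labelled structures, the
logarithm retains exactly the connected ones.  The proof is unchanged if $w$
depends on the site.

When the blocks are single sites, Eq.\ (\ref{LCE}) is the usual unrenormalized
LCE \cite{Wortis}.  For $n\ge1$ it gives
\begin{equation}
\frac{g_n(u)}{\prod_xu_x!}=\frac1{n!}\sum_{b_1,\dots,b_n}\sum_\pi\;
\prod_x\;[h^{u_x}]\prod_{v\ {\rm at}\ x}w^{(|v|)}(h),
\label{gn}
\end{equation}
where $[\,\cdot\,]$ extracts a coefficient.  A site carries at most $n$ ends.
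Hence $g_n(u)$ is a polynomial in the $\mu_0(k)$ with $k\le n+q$, and the other
cumulants may be set to zero.  It is homogeneous of {\em weight\/} $2n+q$, if
$\mu_0(k)$ is given weight $k$.

A nonzero term has a vertex at every site with $u_x>0$, and so lies within $n$
steps of $x_1$.  We may therefore take for $\Omega$ a cube of side $O(n)$
centred at $x_1$.  If one of the points falls outside it, $g_n(u)=0$.

\section{Many-point functions}
\label{Many}

We now compute $g_n(u)$ for any $q$.  Set
\begin{equation}
L=\lceil n^{1/(D+1)}\rceil,\qquad k=\lfloor\rho n/L\rfloor .
\end{equation}
Both $L^D$ and $k$ are $O(n^{D/(D+1)})$.  Call a profile good for $a$ if
$\nu_a\le k$.  By Eq.\ (\ref{profile}), every profile occurring at order $n$ is
good for some shift.

Fix $a$, and take as blocks the intersections of $\Omega$ with the cubes of
shift $a$.  Use the couplings (\ref{Kb}).  The series $W_C$ do not contain
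$z_a$, so the term of Eq.\ (\ref{LCE}) with $s$ bonds has degree exactly $s$ in
$z_a$.  The sum restricted to $s\le k$ is therefore exact on all the good
profiles.  We evaluate it in two steps.

(a) For each block, compute $Z_C$ from Eq.\ (\ref{Z}) by listing all $m$ with
$|m|\le n$.  Work modulo $K^{n+1}$ and modulo $h_x^{q+k+1}$ for each $x\in C$.
Since $Z_C=1+O(K)$, its logarithm is a finite sum, and we obtain $W_C$.  There
are $(n+1)^{O(L^D)}$ configurations, and each series has at most
$(n+1)^{L+1}(q+k+1)^{L^D}$ coefficients.

(b) List all the sequences of $s\le k$ bonds of $E_a$ in $\Omega$, and all their
linkings.  Their number is at most $n^{O(k)}(2k)^{2k}=\exp(O(k\log n))$.  The
operator $\prod_x\partial_x^{u_x}$ factorizes over the blocks.  In each block we
multiply the series $\partial_vW_C$ of its vertices, apply the derivatives
belonging to that block, and set $h=0$; an empty product is 1.  A vertex has at
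most $k$ ends at any one site, so the truncation in (a) is sufficient.  We then
multiply the resulting polynomials in $K$ and $z$.  The terms $W_C$ with $s=0$
are treated likewise.

The fields of two different blocks never appear in the same series.  This is
what avoids a cost exponential in the number of distinct points.  There are $L$
shifts and $O(n^D)$ blocks, so the total number of arithmetic operations is
\begin{equation}
\exp\bigl(O((L^D+k)\log(n+q))\bigr)
=\exp\bigl(O(n^{D/(D+1)}\log(n+q))\bigr).
\label{costmany}
\end{equation}

\section{Few-point functions and moments}
\label{Few}

When few source variables are needed, we can compute $Z_\Omega$ first and take
the logarithm at the end.  In this section $D\ge3$.

Put $h_x=\sum_ic_i(x)\,t_i$, and suppose that we want the coefficient of
$\prod_it_i^{\alpha_i}$ in $W_\Omega$.  We work modulo $K^{n+1}$ and modulo each
$t_i^{\alpha_i+1}$, which leaves $\Delta=\prod_i(\alpha_i+1)$ monomials in $t$.
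Take $x_1=0$.  Up to factorials, the quantities of Sect.\ \ref{Model} are
obtained as follows.

For $\chi_q$, take $c=(\delta_{x,0},1)$ and $\alpha=(1,q-1)$.

For $M_2^{(q)}$, take $c=(\delta_{x,0},x^2,1)$ and $\alpha=(1,1,q-2)$.  If $x^2$
is not rational, treat separately the products of coordinates of which it is a
linear combination.

For $g_n(u)$, take one variable for each distinct point; then $\Delta\le2^q$.

Let $X=2^{j_0}$ be the power of two with $n^{1/D}\le X<2n^{1/D}$, and set
\[
J=j_0+\lceil2\log_2\log_2n\rceil,\qquad L=2^J=O(n^{1/D}\log^2n).
\]
For a shift $a$ and $0\le j\le J$, the planes
$x_i\equiv a-\frac12\pmod{2^j}$ divide $\Lambda$ into {\em $j$-cubes}.  A
$(j+1)$-cube consists of $2^D$ $j$-cubes, its {\em children}, and a 0-cube is a
site.  In a bond configuration with profile $\nu$, the total multiplicity of the
bonds joining different $j$-cubes is at most
\[
N_j(a)=\sum_{a'\equiv a\ ({\rm mod}\ 2^j)}\nu_{a'} .
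\]
Call $\nu$ good for $a$ if $N_j(a)\le k_j$ for all $0\le j\le J$, where
\begin{equation}
k_j=6\rho\,X^{D-1}\,2^{-i+|i|/2},\qquad i=j-j_0 .
\end{equation}
If $|m|\le n$, Eq.\ (\ref{profile}) shows that the average of $N_j(a)$ over $a$
is at most $\rho n2^{-j}\le\rho X^{D-1}2^{-i}$.  The condition at level $j$
therefore fails for at most a fraction $2^{-|i|/2}/6$ of the shifts.  Since
$\sum_{i\in\Z}2^{-|i|/2}=3+2\sqrt2<6$, every profile is good for some shift.

Fix $a$, and intersect all the cubes with $\Omega$.  Let $\eta(x)$ count the
bond ends already attached to $x$.  For a site put
$Z_x(\eta)=F_{\eta(x)}(h_x)$, and for a $(j+1)$-cube $C$ put
\begin{equation}
Z_C(\eta)=\sum_{|m|\le k_j}\;\prod_b\frac{K_b^{m_b}}{m_b!}
\prod_{C'\ {\rm child\ of}\ C}Z_{C'}\bigl(\eta+m(\cdot)\bigr),
\label{rec}
\end{equation}
where $m$ is supported on the bonds joining different children of $C$.  Terms
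with $\eta(x)>n$ are of order higher than $n$ and are dropped.  At the top, use
the same formula with $C=\Omega$, $\eta=0$, the $J$-cubes as children, and
$|m|\le k_J$.

Without the restrictions on $|m|$, this recursion is Eq.\ (\ref{Z}).  Every term
removed by a restriction has $N_j(a)>k_j$ for some $j$.  The result is thus
exact on the good profiles.  Combining the shifts gives $Z_\Omega$ through order
$n$, and its logarithm gives $W_\Omega$.

We evaluate the recursion directly.  Let $P_j$ bound the number of terms in a
sum of level $j$.  The number of calls is at most
$\poly\cdot2^{DJ}\prod_jP_j$, and $2^{DJ}$ is polynomial in $n$.  At the top,
$k_J=O(X^{D-1}/\log n)$ and there are $O(n^D)$ bonds, so
$\log P_J=O(X^{D-1})$.

For $j<J$ the number of available bonds is at most $R_j=cX^{D-1}2^{i(D-1)}$,
with $c$ a constant.  The number of ways of placing at most $k$ units on $R$
bonds is $\binom{R+k}{k}$, and
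\[
\log\binom{R+k}{k}\le\min(R,k)\,
\log\Bigl(e+e\,\frac{\max(R,k)}{\min(R,k)}\Bigr).
\]
The right-hand side increases with $R$ and with $k$.  Now
$\min(R_j,k_j)=O(X^{D-1}2^{-|i|/2})$: use $k_j$ for $i\ge0$ and $R_j$ for $i<0$.
The ratio of the larger to the smaller is $2^{O(1+|i|)}$.  Therefore
\begin{equation}
\sum_{j<J}\log P_j=O\Bigl(X^{D-1}\sum_{i\in\Z}(1+|i|)\,2^{-|i|/2}\Bigr)
=O(n^{1-1/D}).
\end{equation}
Each series has at most $\Delta\,(n+1)^{L+1}=\Delta\exp(O(n^{1/D}\log^3n))$
coefficients.  For $D\ge3$ the last exponent is $o(n^{1-1/D})$.  The total
number of arithmetic operations is
\begin{equation}
\exp\bigl(O(n^{1-1/D})\bigr)\,\Delta^2\,\poly .
\label{costfew}
\end{equation}

\section{Arithmetic}
\label{Arithmetic}

Every number occurring in Sects.\ \ref{Many} and \ref{Few} is a sum of at most
$\exp(\poly)$ terms.  Each term is a product of polynomially many factors, which
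are cumulants, polynomially bounded integers, or inverses of such integers.
All these terms have a common denominator with polynomially many digits.  An
exact arithmetic operation therefore takes time $\poly$.

In the symbolic version, the numbers are replaced by polynomials in the
$\mu_0(k)$.  We never divide by a cumulant, and the result has weight $2n+q$, so
monomials of higher weight can be discarded at every step.  The remaining
monomials correspond to partitions of integers not exceeding $2n+q$, and their
number is $\exp(O(\sqrt{n+q}))$.  The running time is multiplied by a factor of
this form.

\section{Lower bound}
\label{Lower}

Here $\Lambda$ is a hypercubic lattice with $D\ge2$, or the bcc lattice.  Let
$\cF$ be a 3-CNF formula with $N\ge2$ clauses.  We decide whether it is
satisfiable from coefficients $g_n(u)$ with $n=O(N^{1+1/D}\log^2N)$.  All the
constructions below take time polynomial in $N$.

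\subsection{Routing}
\label{Routing}

Let $\ell$ be the least power of two with $\ell^D\ge N$, and let
$\Gamma_0=\{0,\dots,\ell-1\}^D$.  A {\em line\/} is a set of $\ell$ points which
differ in one coordinate only.

Every permutation $\pi$ of $\Gamma_0$ is a product of $2D-1$ permutations, each
of which moves points only along the lines of one direction \cite{Annexstein}.
We recall the proof, which is by induction on $D$.  Let $\bar x$ denote the last
$D-1$ coordinates of $x$.  The bipartite multigraph with one edge from $\bar x$
to $\overline{\pi x}$ for each $x$ is $\ell$-regular.  By K\"onig's theorem it
has a proper edge colouring $\gamma(x)\in\{0,\dots,\ell-1\}$.  Then
\[
x\;\to\;(\gamma(x),\bar x)\;\to\;(\gamma(x),\overline{\pi x})\;\to\;\pi x
\]
is a sequence of three permutations.  The first and the last act along the first
direction.  The second acts inside hyperplanes, where the induction applies.

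We transform $\cF$ into a formula $\cF'$, satisfiable if and only if $\cF$ is,
with the following properties, where $c$ depends only on $D$.

(a) The variables are divided into {\em buses\/} of $\ell$ variables each.  Each
bus is assigned to a line, and a line has at most $c$ buses.

(b) Each clause has at most three literals and is assigned to a point, which
lies on the lines of all its variables.  A point has at most $c$ clauses.

(c) For each variable $\xi$, the formula contains the clause
$\xi\vee\neg\xi$.

To do so, assign the clauses of $\cF$ to distinct points.  Replace each
occurrence of a variable by a private copy, assigned to the line in the first
direction through the point of its clause.  Each copy must be set equal to the
next copy of the same variable.  At most three of these equalities start at a
point, and at most three end there.  By K\"onig's theorem they split into three
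partial injections of $\Gamma_0$, which we extend to permutations and factorize
as above.

Each equality now follows a path of $2D-1$ moves.  Introduce a new variable for
each move, assigned to the line of the move.  Equate consecutive variables along
the path by two clauses of two literals, placed at the point where one move ends
and the next begins; the two copies are attached in the same way at the
endpoints.  At each stage a point is occupied by at most three paths.  Hence a
point receives $O(1)$ clauses and a line receives $O(\ell)$ variables.

Finally, add unused variables so as to fill a whole number of buses on each
line.  Place the $\ell$ clauses (c) of each bus at the $\ell$ points of its line.

\subsection{A covering problem}
\label{Covering}

Replace each point of $\Gamma_0$ by a cubic {\em cell\/} of side $\lambda$, the
least integer with $\lambda^{D-1}\ge c\,(1+\log_2\ell)$.  This gives a grid
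$\Gamma$ of side $\ell\lambda$, with
\begin{equation}
|\Gamma|=O\bigl(N(\log N)^{D/(D-1)}\bigr)=O(N\log^2N).
\label{Gamma}
\end{equation}
A line of $\Gamma_0$ is replaced by $\lambda^{D-1}$ lines of $\Gamma$, and we
reserve $1+\log_2\ell$ of them for each of its buses.

If every line of $\Gamma$ carries a bit, each bus {\em displays a word}, made of
an address between 0 and $\ell-1$ and a truth value.  A literal of $\cF'$
corresponds to a word on a bus: the position of its variable in the bus, and the
value which makes the literal true.

The {\em state\/} of a site of $\Gamma$ consists of $D$ bits, one for each line
through it, and of a {\em label}.  The label is a subset of the at most $3c$
literals occurring in the clauses of its cell.  We number the states from 1 to
$S=2^{D+3c}$, a constant.  An assignment of states to $\Gamma$ is {\em valid\/}
if:

(i) neighbours in direction $i$ have the same $i$th bit;

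(ii) neighbours in the same cell have the same label;

(iii) at each site, and for each literal in its label, any bit of the site which
belongs to the bus of that literal agrees with the word of the literal.

Conditions (i) and (ii) concern single edges of $\Gamma$.  Condition (iii)
restricts the state at $x$ to a set $A_x$.  All the lines of a bus pass through
the cells of its clauses.  Thus a valid assignment is a choice of one bit per
line and one label per cell, such that each label contains only literals whose
words are displayed.

For each clause, {\em mark\/} a different site $x$ of its cell.  Let $A'_x$ be
the set of states whose label contains a literal of the clause; put
$A'_x=\emptyset$ at unmarked sites.  Define
\begin{equation}
\cN=\sum_{\sigma^1,\dots,\sigma^\ell\ {\rm valid}}\;\;
\prod_{x\ {\rm marked}}\#\{r:\sigma^r_x\in A'_x\}.
\label{N}
\end{equation}

We claim that $\cN>0$ if and only if $\cF'$ is satisfiable.  Given satisfying
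truth values, let $\sigma^r$ display on every bus the address $r-1$ and the value
of the variable at that address, and take the labels as large as possible.
Every clause has a true literal, whose word is displayed by one of the
$\sigma^r$.  So this term of $\cN$ is positive.

Conversely, take a positive term.  By the clauses (c), every address is
displayed on every bus by some $\sigma^r$.  There are $\ell$ addresses and
$\ell$ assignments, so each address is displayed exactly once.  This gives each
variable a unique truth value, and every literal which appears in a label is
then true.  Hence all the clauses are satisfied.

\subsection{An inhomogeneous model}
\label{Inhomogeneous}

Embed $\Gamma$ in $\Lambda$ by doubling all the coordinates, and let $\Omega$
consist of these {\em grid sites\/} and of the {\em midpoints\/} of the edges of
$\Gamma$.  The only bonds inside $\Omega$ join a midpoint to the two ends of its
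edge.  This is clear on the hypercubic lattice.  On the bcc lattice use the basis
$(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$.  The only neighbour vectors besides the basis
vectors and their opposites then change the parity of all three coordinates,
whereas a site of $\Omega$ has at most one odd coordinate.

We replace $e^{w(h)}$ in Eq.\ (\ref{W}) by a site-dependent function
$\Phi_x(h)$, which contains formal variables $y_x$ and $y'_x$.  Colour $\Gamma$
as a chessboard, and put $\kappa_x=1$ on white sites and $\kappa_x=2S+1$ on black
ones.  At a grid site take
\begin{equation}
\Phi_x(h)=1+y_x\sum_{\sigma\in A_x}
\bigl(1+y'_x\,{\bf1}_{\sigma\in A'_x}\bigr)\cosh(\kappa_x\sigma h).
\end{equation}
At a midpoint $e$ take
\begin{equation}
\Phi_e(h)=1+y_e\Psi_e(h),
\end{equation}
with $\Psi_e$ defined as follows.  Let $T=2S(S+1)$.  The integers
$\sigma+(2S+1)\sigma'$ with $|\sigma|,|\sigma'|\le S$ run once through
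$-T,\dots,T$.  We let $\Psi_e$ be the polynomial of degree at most $2T$ whose
value at such an integer is 1 if $\sigma$ and $\sigma'$ are nonzero and the
states $|\sigma|$ at the white end and $|\sigma'|$ at the black end obey (i) and
(ii), and 0 otherwise.  These values are symmetric, so $\Psi_e$ is even.

Let ${\cal Z}$ be the expression in square brackets in Eq.\ (\ref{W}) for this
model, at $h=0$ and $K_b=K$.  On $e^{\phi h_x}$, the operator
$\exp(K\partial_x\partial_e)$ shifts $h_e$ by $K\phi$.  Therefore
\begin{equation}
{\cal Z}=\sum_\phi\;\prod_{x\in\Gamma}\omega_x(\phi_x)
\prod_{e=\{x,x'\}}\Bigl[1+y_e\Psi_e\bigl(K(\phi_x+\phi_{x'})\bigr)\Bigr].
\label{calZ}
\end{equation}
Here $\phi_x=0$ has weight $\omega_x=1$, and $\phi_x=\pm\kappa_x\sigma$, with
$\sigma\in A_x$, has weight
$\omega_x=\frac12y_x(1+y'_x{\bf1}_{\sigma\in A'_x})$.

Consider the monomial
\[
\cY=\prod_{x\in\Omega}y_x^{\,\ell}\prod_{x\ {\rm marked}}y'_x .
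\]
The polynomial ${\cal Z}$ equals 1 at $y=0$, and each $y_e$ is accompanied by at
most $2T$ powers of $K$.  Hence $[\cY]\log{\cal Z}$ is a polynomial in $K$, of
degree at most
\begin{equation}
n_*=2T\ell\,|\Omega|=O(N^{1+1/D}\log^2N).
\label{nstar}
\end{equation}
It vanishes at $K=0$, where ${\cal Z}$ factorizes over the sites.

Now set $K=1$.  Every monomial of ${\cal Z}-1$ contains some $y_x$, and contains
each of them at most once.  If it contains $y_e$, it also contains the variables
$y$ of both ends of $e$, because $\Psi_e$ vanishes when either field is zero.
Expand $\log{\cal Z}=\sum_r(-1)^{r-1}({\cal Z}-1)^r/r$, and consider a product
of $r$ monomials equal to $\cY$.  Exactly $\ell$ of them contain $y_e$.  These
also contain $y_x$ for either end $x$ of $e$, and since $y_x$ has degree $\ell$,
no other factor contains it.  As $\Omega$ is connected, the same $\ell$ factors
contain all the $y_x$, and there are no others.  Thus $r=\ell$.

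By Eq.\ (\ref{calZ}), the coefficient of $\prod_{x\in\Omega}y_x$ in ${\cal Z}$
at $K=1$ is
\[
\sum_{\sigma\ {\rm valid}}\;\prod_{x\ {\rm marked}}
\bigl(1+y'_x\,{\bf1}_{\sigma_x\in A'_x}\bigr).
\]
The coefficient of $\prod y'_x$ in its $\ell$th power is $\cN$.  We have proved
\begin{equation}
\sum_{n=1}^{n_*}[K^n\cY]\log{\cal Z}=\frac{(-1)^{\ell-1}}{\ell}\,\cN .
\label{logN}
\end{equation}

\subsection{Restoring translation invariance}
\label{Restoring}

We now obtain each term of Eq.\ (\ref{logN}), modulo a prime $p$, from a single
potential.  The reason this is possible is that $h^p$ has zero derivative modulo
$p$, and so can play the role of a formal variable.

Apart from the names of their variables, the $\Phi_x$ belong to a fixed finite
list.  Each is determined by $\kappa_x$, $A_x$, and $A'_x$, or by a relation
between states.  Call the entries of this list {\em types}.  Give each type
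$\tau$ its own variables $y_\tau$, $y'_\tau$, and rename all of them
$Y_1,\dots,Y_t$, where $t$ is a constant.  Let $U(h;Y)$ be the sum
$\sum_\tau\log\Phi_\tau$, truncated to degree $n_*$ in $h$ and to degree $\ell$
in each $Y_i$.  It is even in $h$, and $U(h;0)=0$.

Let $B=n_*\ell+1$ and take a prime $p>n_*^2$.  The denominators in $U$ come from
the logarithm, from the hyperbolic cosines, and from the interpolation defining
$\Psi_e$.  Their prime factors do not exceed $n_*$, so $U$ can be reduced modulo
$p$.  Define the even polynomial
\begin{equation}
w(h)=U\bigl(h;\,h^{2p},h^{2pB},\dots,h^{2pB^{t-1}}\bigr).
\label{hardw}
\end{equation}
For a site $x\in\Omega$ of type $\tau$, let $Y^{j_x}$ be the monomial
$y_\tau^\ell y'_\tau$ if $x$ is marked, and $y_\tau^\ell$ otherwise.  For
$x\notin\Omega$ let $j_x=0$.  Set
\begin{equation}
u_x=2p\sum_{i=1}^tj_{x,i}\,B^{i-1}.
\end{equation}
We claim that, for the translation-invariant model (\ref{hardw}) and
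$1\le n\le n_*$,
\begin{equation}
\frac{g_n(u)}{\prod_xu_x!}\equiv[K^n\cY]\log{\cal Z}\pmod p .
\label{congruence}
\end{equation}

We compare the two sides term by term, using Eq.\ (\ref{gn}); the factor $1/n!$
is harmless because $n<p$.  The derivative of $h^{2pB^i}$ vanishes modulo $p$.
Hence $w^{(k)}(h)$ is congruent to the result of making the substitution
(\ref{hardw}) in $\partial_h^kU$.

A site carries at most $n$ vertices.  The product of the corresponding
polynomials $\partial_h^{|v|}U$ has degree at most $n_*^2<p$ in $h$, and at most
$n_*\ell<B$ in each $Y_i$.  Within these bounds, different monomials $h^kY^j$
are mapped to different exponents $k+2p\sum_ij_iB^{i-1}$.  Therefore
\begin{equation}
[h^{u_x}]\prod_{v\ {\rm at}\ x}w^{(|v|)}(h)\equiv
[Y^{j_x}]\prod_{v\ {\rm at}\ x}(\partial_h^{|v|}U)(0;Y)\pmod p .
\label{site}
\end{equation}

Each summand of $U$ contains only the variables of its own type, and vanishes
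with them.  If $x\notin\Omega$, the right-hand side of Eq.\ (\ref{site}) is thus
zero, unless there is no vertex at $x$.  If $x\in\Omega$, only the type of $x$
contributes, and we may replace $U$ by $\log\Phi_x$.  The truncation has no
effect, since $|v|\le n_*$.  These are precisely the site factors obtained by
applying Eq.\ (\ref{LCE}), with single sites as blocks, to
$[K^n\cY]\log{\cal Z}$.  This proves Eq.\ (\ref{congruence}).

By Eqs.\ (\ref{logN}) and (\ref{congruence}), the coefficients
$g_1(u),\dots,g_{n_*}(u)$ determine $\cN$ modulo $p$.  Moreover
\[
0\le\cN\le S^{\ell|\Gamma|}\,\ell^{|\Gamma|}\le(2S)^{\ell|\Gamma|}\le2^{n_*}.
\]
Repeating the construction for the first $n_*$ primes larger than $n_*^2$
therefore decides whether $\cN=0$.

These primes are polynomially bounded in $N$.  Since $t$ is a constant, so are
$q=\sum_xu_x$ and the number of digits of the cumulants.  The orders
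$n<|\Omega|-1$ vanish by connectedness, and $|\Omega|\ge N$.  In all the
coefficients that we need, $q$ is thus bounded by a fixed power of $n$.  Notice
that $w$ depends only on $N$ and $p$; the formula is encoded entirely in the
points.

\subsection{Positive potentials}
\label{Positive}

The coefficients of Eq.\ (\ref{hardw}) are not the cumulants of a probability
measure.  This is remedied by interpolation.

Let $I=n+q$.  The cumulants are weighted homogeneous polynomials in the moments,
so $g_n(u)$ is a polynomial of degree at most $I$ in the even moments of orders
$2,\dots,2I$.  There is a unique even signed measure $f_1$ on
$\{-I,\dots,I\}$, of total mass 1, whose moments of these orders are those
generated by $e^{w}$.  It is found by solving a Vandermonde system, and its
weights are rational with polynomially many digits.

Let $f_0$ be the uniform distribution on the same points, and put
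$f_s=(1-s)f_0+sf_1$.  This is a probability measure for $0\le s\le s_0$, where
$s_0>0$ has polynomially many digits.  The coefficient $g_n(u)$ for $f_s$ is a
polynomial in $s$ of degree at most $I$.  Its values at $I+1$ points of
$[0,s_0]$ determine its value at $s=1$, which is the one we need.

\subsection{Fixed potentials}
\label{Fixed}

A weaker bound holds for each fixed potential with $\mu_0(4)\ne0$, such as spin
1/2.  Take a finite set $H$ of sites and two distinct sites $x,x'\in H$.  Put
$u=1$ at $x$ and $x'$, $u=2$ on the rest of $H$, and $n=|H|-1$.

A connected graph with $n$ edges has at most $|H|$ vertices, and a nonzero term
of Eq.\ (\ref{gn}) needs one at each site of $H$.  The graph is therefore a
spanning tree of $H$.  Since $w$ is even, every vertex except $x$ and $x'$ has
even valence.  The tree has no other leaves, so it is a path, and
\begin{equation}
g_n(u)=\mu_0(2)^2\,\mu_0(4)^{|H|-2}\times
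\#\{\hbox{Hamiltonian paths of $H$ from $x$ to $x'$}\}.
\end{equation}
De Berg et al.\ \cite{deBerg} reduce a formula with $N$ clauses, in polynomial
time, to the existence of such a path in a subset of the hypercubic lattice with
$O(N^{D/(D-1)})$ sites.  Under (H), the exponent for such a potential on this
lattice is therefore at least $1-1/D$.

\section{Results}
\label{Results}

Eq.\ (\ref{costmany}) and Sect.\ \ref{Arithmetic} give the general upper bound.

\begin{theorem}
On a Bravais lattice of dimension $D\ge2$, for any potential and any $q$ points,
the coefficient of $K^n$ in $G_q(x_1,\dots,x_q)$ can be computed exactly in time
\[
\exp\bigl(O(n^{D/(D+1)}\log(n+q))\bigr)\,\poly .
\]
\end{theorem}

Sects.\ \ref{Routing}--\ref{Positive} give the matching lower bound.

\begin{theorem}
On the hypercubic lattice of dimension $D\ge2$, and on the bcc lattice, the
satisfiability of a 3-CNF formula with $N$ clauses reduces in polynomial time to
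the computation of coefficients $g_n(u)$ with
\[
n=O(N^{1+1/D}\log^2N),\qquad q\le n^{O(1)},
\]
for potentials which are even probability measures with rational weights on
finitely many integers.  Consequently, under {\rm(H)}, no algorithm computes
these coefficients in time $\exp(O(n^\theta))\,\poly$ with $\theta<D/(D+1)$.
\end{theorem}

Indeed, such an algorithm would decide the formula in time
$\exp(N^{\theta(D+1)/D+o(1)})$.  Finally, Eq.\ (\ref{costfew}) gives a faster
algorithm for the quantities tabulated in Ref.\ \cite{Campostrini}.

\begin{theorem}
On a Bravais lattice of dimension $D\ge3$, for any potential and any $q$, the
coefficients of $K^n$ in $\chi_q$ and $M_2^{(q)}$ can be computed exactly in time
$\exp(O(n^{1-1/D}))\,\poly$.  Any component of $G_q$ can be computed in time
$\exp(O(n^{1-1/D}+q))\,\poly$.
\end{theorem}

In Theorems 1 and 3 the cumulants can be kept symbolic at the price of a factor
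$\exp(O(\sqrt{n+q}))$, which does not change the bounds when $q=O(n)$.

On the sc and bcc lattices, the two-point function and the susceptibilities thus
cost at most $\exp(O(n^{2/3}))\,\poly$.  Under (H), a general component of
$G_q$, with $q$ polynomial in $n$, has optimal exponent $3/4$.

In Theorem 2 the potential is part of the input, and $q$ is a large power of
$n$, with many coincident points.  For the spin-1/2 model on the sc lattice,
Theorem 1 and Sect.\ \ref{Fixed} place the exponent between $2/3$ and $3/4$,
again under (H); we have not determined it.  We prove no lower bound at fixed
$q$, and our algorithms do not attain the sublinear memory of Ref.\ \cite{Tu}.

\end{document}
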